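\documentclass[12pt,oneside,reqno]{amsart}

\usepackage[a4paper,left=25mm,top=32mm,right=25mm,bottom=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\vol}{Vol}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Nodal length via sign changes]{Asymptotic nodal length of toral eigenfunctions via sign changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sartori's asymptotic law for the nodal length of flat Laplace eigenfunctions on $\T^2$, in every fixed ball. The new ingredient is an elementary inequality, valid for all toral eigenfunctions, which compares the number of zeros on a short needle with the sign change between its two ends. It reduces the theorem to a central limit theorem for two values of the eigenfunction. Log-integrability, moments of the doubling index and convergence of random fields are not needed.
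\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nodal length and the Random Wave Model}
Let $f$ be a real Laplace eigenfunction on a compact surface, $\Delta f+k^2f=0$. Its \textit{nodal length} in a set $B$ is
$$\cL(f,B):=\mathcal{H}^1\{x\in B: f(x)=0\}.$$
For real-analytic metrics, Donnelly and Fefferman \cite{DF} proved that the total nodal length is comparable to $k$. For chaotic surfaces, Berry's Random Wave Model \cite{B1,B2} predicts the sharper law $\cL(f,B)\sim \vol(B)k/(2\sqrt2)$.

Sartori \cite{S21} established a law of this kind for deterministic eigenfunctions on the torus $\T^2=\R^2/\Z^2$. His proof has two parts. The first uses the de-randomisation of Bourgain \cite{BU} and Buckley--Wigman \cite{BW}, in the form given in \cite{S20}. Around a random point and at the Planck scale $1/k$, the eigenfunction converges in law in $C^2$ to a Gaussian field, and therefore its local nodal length converges in law too. The second and harder part shows that the exceptional points carry a negligible share of the length. It bounds the moments of $\log|f|$, and through them those of the doubling index, by combining Nazarov's theory of lacunary series \cite{N93} with arithmetic information on the coordinates of lattice points.

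\vspace{2mm}

We show that the second part can be avoided and the first reduced to two points. By Buffon's formula, the nodal length is an average of the number of zeros of $f$ on a needle of length $h/k$. Call a point good if $|f|$ is not too small there compared with its derivatives. For small $h$, a needle starting at a good point contains at most one zero, which is detected by the signs of $f$ at its ends. Along a line, the remaining points form gaps, and \emph{each gap begins at a good point}. Jensen's formula, centred at that point and with the radius adapted to the gap, bounds the contribution of the gap by $3\log(1/h)$ times its length. Hence only the total measure of the gaps matters, and it is irrelevant how small $f$ becomes inside them.

\vspace{2mm}

Several of the tools are borrowed. Counting sign changes in place of zeros goes back to Erd\H{o}s--Offord \cite{EO} and Ibragimov--Maslova \cite{IM}; see Flasche \cite{F} for random trigonometric polynomials. Integral geometry is combined with Jensen's formula in \cite{DF}. Our good points are modelled on those in Kovrijkine's proof of the Logvinenko--Sereda theorem \cite{K}. The moment computation in section \ref{sec: clt} is a special case of the method of \cite{BU,BW}, and its arithmetic input is due to Bombieri and Bourgain \cite{BB,BU}. The step that appears to be new is the summation over gaps. It replaces the log-integrability and anti-concentration estimates used in \cite{S21} and, for random trigonometric sums, in \cite{AP,APP}.

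\subsection{Statement of the main results}
Let $S$ be the set of positive integers that are sums of two squares. For $\lambda\in S$ put
$$\cE_\lambda:=\{\xi\in\Z^2:|\xi|^2=\lambda\},\qquad N=N(\lambda):=|\cE_\lambda|,\qquad k:=(4\pi^2\lambda)^{1/2}.$$
With $e(t)=\exp(2\pi i t)$, the real, $L^2$-normalised eigenfunctions with eigenvalue $k^2$ are
\begin{equation}\label{function}
f(x)=f_\lambda(x)=\sum_{\xi\in\cE_\lambda}a_\xi e(\xi\cdot x),\qquad a_{-\xi}=\overline{a_\xi},\qquad \sum_\xi|a_\xi|^2=1.
\end{equation}
Densities of subsets of $S$ are always taken relative to $S$. The two theorems below are Theorems 1.1 and 1.3 of \cite{S21}. The first concerns coefficients of equal modulus.

\begin{thm}\label{thm: bourgain}
There is a density one subsequence $S'\subset S$ with the following property. If $B\subset\T^2$ is a fixed ball or $B=\T^2$, then, as $\lambda\to\infty$ in $S'$,
$$\cL(f_\lambda,B)=\frac{\vol(B)}{2\sqrt2}(4\pi^2\lambda)^{1/2}(1+o(1)),$$
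uniformly over all $f_\lambda$ as in \eqref{function} with $|a_\xi|^2=1/N$ for every $\xi$.
\end{thm}

\begin{defn}\label{def: flat}
Fix a positive function $u$ with $u(N)=o(N^\varepsilon)$ for all $\varepsilon>0$. We call $f_\lambda$ \textit{flat} if $\max_\xi|a_\xi|^2\le u(N)/N$.
\end{defn}

To $f$ we attach the probability measure $\mu_f:=\sum_\xi|a_\xi|^2\delta_{\xi/\sqrt\lambda}$ on the unit circle $\Sone\subset\R^2=\mathbb{C}$. A sequence of eigenfunctions has \textit{limiting measure} $\mu$ if $\mu_f\to\mu$ in the weak$^\star$ topology. In that case we write
$$\widehat\mu(2):=\int_{\Sone}z^2\,d\mu(z)=\alpha+i\beta .$$

\begin{thm}\label{thm: main}
There is a density one subsequence $S'\subset S$, independent of $u$, with the following property. Let $f_\lambda$, with $\lambda\to\infty$ in $S'$, be any sequence of flat eigenfunctions with limiting measure $\mu$. If $B\subset\T^2$ is a fixed ball or $B=\T^2$, then
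$$\cL(f_\lambda,B)=c_1\vol(B)(4\pi^2\lambda)^{1/2}(1+o(1)),$$
where
\begin{equation}\label{c1}
c_1=\frac{1}{2^{5/2}\pi}\int_0^{2\pi}(1+\alpha\cos2\theta+\beta\sin2\theta)^{1/2}\,d\theta .
\end{equation}
If $\mu$ is not supported on a line, then also
\begin{equation}\label{c1 bis}
c_1=\frac{1-|\widehat\mu(2)|^2}{2^{5/2}\pi}\int_0^{2\pi}\frac{d\theta}{(1-\alpha\cos2\theta-\beta\sin2\theta)^{3/2}} .
\end{equation}
\end{thm}

In \cite{S21} the constant has the form \eqref{c1 bis}, and measures supported on a line are excluded. Our proof does not need this restriction.

\vspace{2mm}

We now state the inequality on which the proofs rest. Given $v\in\Sone$ and $h>0$, let
$$F_x(t):=f(x+tv/k),$$
which is an entire function of $t$, and define
$$Z_v(x):=\#\{t\in(0,h):F_x(t)=0\},\qquad \chi_v(x):=\one\{F_x(0)F_x(h)<0\}.$$
By the intermediate value theorem, $\chi_v\le Z_v$.

\begin{prop}\label{prop: needle}
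Let $f$ be any function as in \eqref{function}, let $v\in\Sone$ have irrational slope, and let $0<h\le1/10$. Then
$$\int_{\T^2}(Z_v-\chi_v)\,dx\le3\log(1/h)\left(\vol\big(|f|<5h^{4/3}\big)+2h^{4/3}\right).$$
\end{prop}

No flatness or arithmetic condition is assumed here. When the values of $f$ are asymptotically Gaussian, the right-hand side is in the limit $O(h^{4/3}\log(1/h))$, which is small compared with the length $h$ of the rescaled needle. We make no claim about the log-integrability estimate \cite[Proposition 1.4]{S21}, which is of separate interest and plays no role below.

\subsection{Notation}
Both $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$ for a constant $C$, and subscripts record parameters on which $C$ may depend. We abbreviate $\vol\{x\in\T^2:|f(x)|<t\}$ to $\vol(|f|<t)$, and similarly for other conditions. The uniform probability measure on $\Sone$ is denoted by $\sigma$.

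\section{Arithmetic background}
Consider the equation
\begin{equation}\label{correlations}
\xi_1+\dots+\xi_\ell=0,\qquad \xi_1,\dots,\xi_\ell\in\cE_\lambda .
\end{equation}
A solution is \textit{trivial} if the indices can be matched in pairs $\{i,j\}$ with $\xi_i=-\xi_j$. The only arithmetic fact that we need is a version of \cite[Theorem 17]{BB} and \cite[Lemma 4]{BU}. So that the paper is self-contained, we prove it in Appendix \ref{appendix}.

\begin{lem}[Bombieri--Bourgain]\label{lem: BB}
There is a density one subsequence $S'\subset S$ along which $N\to\infty$ and, for each fixed $\ell\geq 1$, equation \eqref{correlations} has $O_\ell(N^{\ell/2-1/4})$ non-trivial solutions.
\end{lem}

From now on $S'$ denotes this subsequence.

\begin{rem}
Non-trivial solutions cannot be ruled out altogether. Multiplying the identity $2(1+2i)+2(1-2i)+(-2+i)+(-2-i)=0$ by a Gaussian integer $\eta\neq0$ gives one with $\ell=6$ for every $\lambda\in5S$, a set of density $1/5$. If $\operatorname{Re}\eta\ne0$, the first coordinates of this solution do not cancel in pairs either. Thus the statement on semi-correlations in the arXiv version of \cite[Lemma 2.1]{S21} also requires an error term. We do not use semi-correlations.
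\end{rem}

\section{Bourgain's de-randomisation at two points}\label{sec: clt}

\begin{prop}\label{prop: clt}
Let $f=f_\lambda$, $\mu$ and $B$ be as in Theorem \ref{thm: main}, fix $y\in\R^2$, and let $x$ be uniformly distributed in $B$. Then $(f(x),f(x+y/k))$ converges in distribution to a centred Gaussian pair with unit variances and covariance
$$\rho(y):=\int_{\Sone}\cos(y\cdot s)\,d\mu(s).$$
\end{prop}

\begin{proof}
Fix $t_1,t_2\in\R$ and write $g(x):=t_1f(x)+t_2f(x+y/k)=\sum_\xi b_\xi e(\xi\cdot x)$. Since $b_\xi=a_\xi(t_1+t_2\exp(iy\cdot\xi/\sqrt\lambda))$, we have
$$\max_\xi|b_\xi|\le N^{-1/2+o(1)},\qquad \sum_\xi|b_\xi|^2\to V:=t_1^2+t_2^2+2t_1t_2\rho(y).$$
Let $\gamma_\ell$ be the $\ell$-th moment of the centred Gaussian law of variance $V$. By the Cram\'er--Wold theorem and the method of moments, it suffices to show that $\int_Bg^\ell\,dx\to\gamma_\ell\vol(B)$ for each $\ell\geq1$. The Fourier coefficient of $g^\ell$ at $m\in\Z^2$ is
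\begin{equation}\label{fourier}
\sum_{\xi_1+\dots+\xi_\ell=m}b_{\xi_1}\cdots b_{\xi_\ell},
\end{equation}
and any $O(N^{\ell/2-1/8})$ terms of this sum contribute $o(1)$.

Let $m=0$. By Lemma \ref{lem: BB} we may discard the non-trivial solutions, and if $\ell$ is odd nothing remains. If $\ell$ is even, each of the $(\ell-1)!!$ matchings of the indices contributes $(\sum_\xi|b_\xi|^2)^{\ell/2}$, and only $O(N^{\ell/2-1})$ tuples fit two different matchings. In both cases \eqref{fourier} tends to $\gamma_\ell$.

Let $m\ne0$, and let $R$ be the number of terms in \eqref{fourier}. Then $R^2$ counts the solutions of \eqref{correlations} of length $2\ell$ whose first $\ell$ entries sum to $m$. Of these, $O(N^{\ell-1/4})$ are non-trivial. In a trivial one, some matched pair has exactly one index among the first $\ell$, because $m\neq0$. That pair is determined by $m$ and the other $\ell-1$ pairs, so there are $O(N^{\ell-1})$ trivial ones. Hence $R=O(N^{\ell/2-1/8})$ and \eqref{fourier} tends to $0$.

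The case $m=0$, applied to $2\ell$, also shows that $g^\ell$ is bounded in $L^2(\T^2)$. Therefore $g^\ell$ converges weakly in $L^2(\T^2)$ to the constant $\gamma_\ell$, and we conclude by testing against $\one_B$.
\end{proof}

\section{Zeros and sign changes}
In this section we prove Proposition \ref{prop: needle}. Throughout, $f$, $v$ and $h$ are as in its statement.

\subsection{Good points}
Define $M\geq 0$ on $\T^2$ by
$$M(x)^2:=\sum_{j\ge0}4^{-j}|F_x^{(j)}(0)|^2,\qquad\text{where}\qquad F_x^{(j)}(0)=\sum_\xi a_\xi\Big(\frac{iv\cdot\xi}{\sqrt\lambda}\Big)^je(\xi\cdot x).$$
The series converges uniformly, so $M$ is continuous, and Parseval's identity gives
\begin{equation}\label{M mean}
\int_{\T^2}M^2\,dx\le\sum_{j\geq0}4^{-j}=\frac43 .
\end{equation}
Since $|F_x^{(j)}(0)|\le2^jM(x)$ for all $j$, Taylor's formula gives
\begin{equation}\label{growth}
|F_x^{(j)}(z)|\le2^jM(x)\exp(2|z|),\qquad z\in\mathbb{C},\quad j\ge0 .
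\end{equation}
Moreover $M>0$ everywhere, since $f$ cannot vanish identically on a line of irrational slope, which is dense in $\T^2$.

We call $x$ \textit{good} if $|f(x)|\ge5h^2M(x)$, and we denote by $\Omega$ the open set of points that are not good. The good points have positive measure, for otherwise \eqref{M mean} would give $1=\int f^2\le\frac43\cdot25h^4<1$.

\begin{claim}\label{claim: good}
Let $x$ be good. Then:
\begin{enumerate}
\item $Z_v(x)=\chi_v(x)$;
\item for every $r>0$, $F_x$ has at most $2\log(1/h)+6r$ zeros in the disc $|z|\le r$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Suppose that $F_x$ has two zeros in $[0,h]$, counted with multiplicity. Then both $F_x$ and $F_x'$ vanish somewhere in $[0,h]$, so \eqref{growth} gives
$$|f(x)|=|F_x(0)|\le h^2\max_{[0,h]}|F_x''|\le4\exp(1/5)\,h^2M(x)<5h^2M(x),$$
a contradiction. Thus a zero in $(0,h)$, if there is one, is simple and is the only zero in $[0,h]$. It therefore forces $F_x(0)F_x(h)<0$.

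(2) By Jensen's formula and \eqref{growth}, the number of zeros in question is at most
\[
\log\frac{\max_{|z|=3r}|F_x(z)|}{|F_x(0)|}\le\log\frac{\exp(6r)}{5h^2}\le2\log(1/h)+6r. \qedhere
\]
\end{proof}

\subsection{Concluding the proof of Proposition \ref{prop: needle}}

\begin{proof}[Proof of Proposition \ref{prop: needle}]
Let $x_0$ be good, put $x_t:=x_0+tv/k$, and let $T>0$. The open set $\{t\in(0,T):x_t\in\Omega\}$ is a countable disjoint union of intervals $(a,a+s)$, and for each of them the point $x_a$ is good.

Fix one such interval. The number $Z_v(x_t)$ counts the zeros of $F_{x_0}$ in $(t,t+h)$. As $t$ runs over $(a,a+s)$, only zeros in $(a,a+s+h)$ are counted, each of them for a set of $t$ of measure at most $\min(s,h)$. Applying Claim \ref{claim: good}(2) at $x_a$ with $r=s+h$, we get
\begin{align*}
\int_a^{a+s}Z_v(x_t)\,dt&\le\min(s,h)\big(2\log(1/h)+6s+6h\big)\\
&\le s\big(2\log(1/h)+12h\big)\le3s\log(1/h).
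\end{align*}
Summing over the intervals,
$$\frac1T\int_0^T(Z_v\one_\Omega)(x_t)\,dt\le3\log(1/h)\cdot\frac1T\int_0^T\one_\Omega(x_t)\,dt .$$
The linear flow in direction $v$ is ergodic. By Birkhoff's theorem, which applies to all non-negative measurable functions, both time averages converge to the corresponding space averages for almost every starting point. The good points have positive measure, so we may take $x_0$ to be such a point. Together with Claim \ref{claim: good}(1), this gives
$$\int_{\T^2}(Z_v-\chi_v)\,dx\le\int_\Omega Z_v\,dx\le3\log(1/h)\vol(\Omega).$$
Finally, at a point of $\Omega$ either $|f|<5h^{4/3}$ or $M>h^{-2/3}$. By \eqref{M mean} and Chebyshev's inequality, $\vol(M>h^{-2/3})\le2h^{4/3}$, and the proposition follows.
\end{proof}

\section{Concluding the proofs of the main results}

\subsection{Buffon's needle}
If $B$ is a ball of radius $r>h/k$, let $B^\pm$ be the concentric balls of radii $r\pm h/k$. If $B=\T^2$, let $B^\pm=\T^2$.

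\begin{lem}\label{lem: buffon}
For every $f$ as in \eqref{function},
$$\left|\frac{2h}{\pi k}\cL(f,B)-\int_{\Sone}\int_B\chi_v\,dx\,d\sigma(v)\right|\le\int_{\Sone}\int_{\T^2}(Z_v-\chi_v)\,dx\,d\sigma(v)+\vol(B^+\setminus B^-).$$
\end{lem}

\begin{proof}
Apart from finitely many points, which we may ignore, the nodal set $\Gamma$ of $f$ is a smooth curve \cite{C}. Let $n$ be its unit normal. The map $\Gamma\times(0,h/k)\to\T^2$, $(y,t)\mapsto y-tv$, has Jacobian $|n(y)\cdot v|$ and takes the value $x$ exactly $Z_v(x)$ times. The image of $(\Gamma\cap B)\times(0,h/k)$ lies in $B^+$, and every preimage of a point of $B^-$ has $y\in B$. By the area formula,
$$\int_{B^-}Z_v\,dx\le\frac hk\int_{\Gamma\cap B}|n\cdot v|\,d\mathcal{H}^1\le\int_{B^+}Z_v\,dx .$$
The left-hand side is at least $\int_{B^-}\chi_v$, and the right-hand side is at most $\int_{B^+}\chi_v+\int_{\T^2}(Z_v-\chi_v)$. Since $0\le\chi_v\le1$, both $\int_{B^\pm}\chi_v$ differ from $\int_B\chi_v$ by at most $\vol(B^+\setminus B^-)$. It remains to average over $v$, using $\int|n\cdot v|\,d\sigma(v)=2/\pi$.
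\end{proof}

\subsection{Proof of Theorems \ref{thm: bourgain} and \ref{thm: main}}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Fix $0<h\le1/10$, and put $\phi_h(v):=\arccos\rho(hv)$, with $\rho$ as in Proposition \ref{prop: clt}. A centred Gaussian pair with unit variances and covariance $\cos\phi$, where $0\le\phi\le\pi$, can be realised by projecting a standard planar Gaussian onto two unit vectors at angle $\phi$. So its entries are almost surely non-zero, and they have opposite signs with probability $\phi/\pi$. Proposition \ref{prop: clt}, applied to $B$ and to $\T^2$, therefore gives
$$\int_B\chi_v\,dx\to\vol(B)\frac{\phi_h(v)}{\pi}\quad\text{for each }v,\qquad\qquad\limsup_{\lambda\to\infty}\vol\big(|f|<5h^{4/3}\big)\lesssim h^{4/3}.$$
Now multiply Lemma \ref{lem: buffon} by $\pi/(2h)$. On the left we use dominated convergence in $v$. On the right we use Proposition \ref{prop: needle}, which holds for almost every $v$, and the fact that $\vol(B^+\setminus B^-)\to0$. We obtain
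\begin{equation}\label{final}
\limsup_{\lambda\to\infty}\left|\frac{\cL(f,B)}{k}-\frac{\vol(B)}{2}\int_{\Sone}\frac{\phi_h(v)}{h}\,d\sigma(v)\right|\lesssim h^{1/3}\log(1/h).
\end{equation}
For $v=(\cos\theta,\sin\theta)$, let
$$Q(v):=\int_{\Sone}(v\cdot s)^2\,d\mu(s)=\frac{1+\alpha\cos2\theta+\beta\sin2\theta}{2}.$$
We have $0\le\phi_h\le h$ and $\cos\phi_h=1-h^2Q/2+O(h^4)$. Hence $\phi_h/h\to Q^{1/2}$ uniformly as $h\to0$. Letting $h\to0$ in \eqref{final} shows that $\cL(f,B)/k$ tends to $\frac12\vol(B)\int Q^{1/2}d\sigma=c_1\vol(B)$, with $c_1>0$ given by \eqref{c1}.

If $\mu$ is not supported on a line, then $|\widehat\mu(2)|<1$, so $p(\theta):=(1-\alpha\cos2\theta-\beta\sin2\theta)^{1/2}$ is smooth and positive. Differentiating twice, one finds
$$p''+p=(1-|\widehat\mu(2)|^2)\,p^{-3}.$$
Integrate this over $[0,2\pi]$. The term $p''$ drops out, and the shift $\theta\mapsto\theta+\pi/2$ turns $p$ into the integrand of \eqref{c1}. This proves \eqref{c1 bis}.
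\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: bourgain}]
These eigenfunctions are flat with $u\equiv1$, and $\widehat{\mu_f}(2)=0$ because $\cE_\lambda$ is invariant under $\xi\mapsto i\xi$. Suppose that the uniform asymptotic fails. Then along some sequence of them the ratio $\cL(f,B)/(k\vol(B))$ stays away from $1/(2\sqrt2)$. By compactness, a subsequence has a limiting measure, and necessarily $\alpha=\beta=0$. Then \eqref{c1} equals $1/(2\sqrt2)$, which contradicts Theorem \ref{thm: main}.
\end{proof}

\appendix

\section{Vanishing sums of lattice points}\label{appendix}
Here we prove Lemma \ref{lem: BB}. The result, and the idea of isolating the largest prime factor, are due to Bombieri and Bourgain \cite{BB}.

We identify $\Z^2$ with $\Z[i]$. Let $\tau(m)$, $\omega(m)$ and $P(m)$ be the number of divisors, the number of distinct prime factors and the largest prime factor of $m$, with $P(1)=1$. Besides the bound $N(m)\le4\tau(m)$ and Mertens' estimate $\sum_{p\le X}1/p=\log\log X+O(1)$, we use two theorems of Landau \cite{L}. For $X\ge1$,
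\begin{equation}\label{landau}
S(X):=|S\cap[1,X]|\asymp\frac{X}{(\log2X)^{1/2}},
\end{equation}
and the number of squarefree $q\le X$ with exactly $j\geq1$ prime factors is asymptotic to $X(\log\log X)^{j-1}/((j-1)!\log X)$.

A solution of \eqref{correlations} is \textit{minimal} if no proper non-empty subsum vanishes. Let $R_\ell(\lambda)$ be the number of minimal solutions.

\begin{claim}\label{claim: mean}
For each $\ell\ge3$ we have $\sum_{\lambda\in S,\ \lambda\le X}R_\ell(\lambda)/N(\lambda)\lesssim_\ell S(X)$.
\end{claim}

\begin{proof}
Let $w(d)$ be the number of minimal solutions in $\cE_d$ whose entries have no common prime factor in $\Z[i]$. Divide a minimal solution in $\cE_\lambda$ by the greatest common divisor of its entries. Since $N(\lambda/d)\le N(\lambda)$ for $d\in S$, this gives
$$R_\ell(\lambda)\le N(\lambda)\sum_{d\mid\lambda,\ \lambda/d\in S}w(d).$$
So the sum in the claim is at most $\sum_{d\le X}w(d)S(X/d)$. By \eqref{landau}, $S(X/d)\lesssim S(X)\log(2d)/d$, and it is enough to show that $\sum_dw(d)\log(2d)/d$ converges.

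Let $d>1$, write $d=p^am$ with $p>P(m)$ prime and $a\geq1$, and take a solution counted by $w(d)$. Then $p\equiv1\pmod4$, since otherwise the Gaussian prime above $p$ would divide every entry. Fix a factorisation $p=\varpi\overline\varpi$ for each such $p$. We have
$$\xi_j=\varpi^{b_j}\overline\varpi^{\,a-b_j}\eta_j,\qquad\eta_j\in\cE_m,\quad0\le b_j\le a,$$
and the $b_j$ are not all equal, because the entries have no common factor. By minimality, the polynomial $\sum_j\eta_jz^{b_j}$ is not identically zero. It has degree at most $a$ and vanishes at $\varpi/\overline\varpi$, a number which determines $p$. So each choice of the $b_j$ and $\eta_j$ leaves at most $a$ values of $p$, and
$$\sum_{p>P(m)}w(p^am)\le a(a+1)^\ell(4\tau(m))^\ell .$$
Also $\log(2d)\le\tau(d)\log p\le(a+1)\tau(m)p^{a/2}$. Therefore
$$\sum_{d>1}\frac{w(d)\log(2d)}{d}\lesssim_\ell\sum_{m\geq1}\frac{\tau(m)^{\ell+1}}{m}\sum_{a\ge1}\frac{(a+1)^{\ell+2}}{(P(m)+1)^{a/2}}\lesssim_\ell\sum_{m\geq1}\frac{\tau(m)^{\ell+1}}{mP(m)^{1/2}} .$$
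The last series converges, since for $j\geq1$ the terms with $2^{j-1}<P(m)\le2^j$ contribute
\[
\lesssim2^{-j/2}\prod_{p\le2^j}\big(1+O_\ell(1/p)\big)\lesssim_\ell2^{-j/2}j^{O_\ell(1)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: BB}]
Write $\lambda=n^2q$ with $q$ squarefree. Then $q\in S$ and $N(\lambda)\ge N(q)\ge2^{\omega(q)}$. For fixed $K$, Landau's second theorem shows that there are $O_K(Y(\log2Y)^{-2/3})$ squarefree $q\le Y$ with $2^{\omega(q)}\le K$. Taking $Y=X/n^2$ and summing over $n$, we find that $N(\lambda)\le K$ for only $O_K(X(\log 2X)^{-2/3})$ values $\lambda\le X$ in $S$. By \eqref{landau}, the set $\{N\le K\}$ has density zero.

If $R_\ell>N^{5/4}$, then $R_\ell/N>K$ or $N\le K^4$. By Claim \ref{claim: mean} and Markov's inequality, for $\ell\geq3$ the set $\{R_\ell>N^{5/4}\}$ has upper density $O_\ell(1/K)$ for every $K$, so it too has density zero. A diagonal argument now gives a density one set $S'$ which meets each of the countably many sets $\{N\le K\}$, $K\in\mathbb{N}$, and $\{R_\ell>N^{5/4}\}$, $\ell\geq3$, in a finite set. In particular, $N\to\infty$ along $S'$.

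Every solution of \eqref{correlations} splits into minimal ones, according to one of $O_\ell(1)$ partitions of the indices. A block of length $2$ can be filled in $N$ ways. For large $\lambda\in S'$, a block of length $3\le j\le\ell$ can be filled in at most $N^{5/4}\le N^{j/2-1/4}$ ways. A non-trivial solution has at least one block of the second kind, and the lemma follows.
\end{proof}

\end{document}
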